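# The Lifetime of the Electroweak Vacuum in the Next-to-MSSM with CP Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The allowed parameter space of the CP-violating next-to-minimal supersymmetric standard model (NMSSM) has been delimited by requiring the electroweak vacuum to be the global minimum. We replace this requirement by a closed-form criterion for a long lifetime. The bounce action of the ten-field Higgs potential, including the leading top–stop correction, is bounded from below and above by the actions of two explicit one-field quartic potentials. The lower bound covers every tunnelling path, charged and CP-odd directions included, and allows an arbitrary CP phase. The two bounds coincide in the limit of small singlet couplings. In a benchmark of Cheung, Hou, Lee and Senaha with maximal CP violation, the limit on $|A_\kappa|$ moves from 192 GeV to a value between 246 and 252 GeV. We also prove longevity, for all phases at once, in a region that the global minimum condition excludes.

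## 1 Introduction

The NMSSM generates the higgsino mass from the vacuum expectation value (VEV) of a singlet, and its Higgs sector can violate CP at tree level [1, 2]. Cheung, Hou, Lee and Senaha [3] computed the resulting spectrum and mapped the region allowed by three conditions: the LEP limits, the absence of tachyons, and the global minimum condition. Their mass calculation has since been superseded by two-loop results [4]. Their vacuum condition is stronger than necessary, because a false vacuum is acceptable if it outlives the Universe. They noted this possibility and left it aside.

Later analytic work compared vacuum energies along selected field directions [5]. NMSSM lifetimes have been computed numerically for real parameters [6, 7], and Ref. [7] showed that charge-breaking minima can be the deepest. A chosen tunnelling path, such as the straight line of Refs. [8, 9], gives only an upper bound on the bounce action. It can exclude a parameter point but cannot prove that the point survives. General lower bounds exist [10, 11, 12], but they require an extremization over field space. That of Ref. [11] is $24/\lambda_{\rm cr}$, where $\lambda_{\rm cr}$ is the maximum of $-4V/|\phi|^4$ over all fields. We know of no earlier closed-form lower bound for the NMSSM, with or without CP violation.

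In this work we eliminate nine of the ten real Higgs fields analytically. The main result, Eq. (3.3), bounds the action from below in terms of Lagrangian parameters. Equation (3.5) is a matching upper bound. Comparison with a one-field problem is a known idea [10, 12], and the one-field quartic action is that of Ref. [8]. The new ingredient is the pointwise inequality (2.13), which holds on the whole field space.

Section 2 derives this inequality, and Sec. 3 turns it into bounds on the action. Two scenarios are evaluated in Sec. 4, and we conclude in Sec. 5. The Appendix treats the one-field action. All numbers come from substitution into the formulas given here.

## 2 Higgs sector at the classical level

### 2.1 Conventions

We follow the notation of Ref. [3]. With $\bar g^2=g_1^2+g_2^2$, the potential is

$$
\begin{aligned}
V={}&m_1^2|H_d|^2+m_2^2|H_u|^2+m_S^2|S|^2+|\lambda S|^2(|H_d|^2+|H_u|^2)+|\lambda H_uH_d+\kappa S^2|^2\\
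&+\tfrac{\bar g^2}{8}(|H_d|^2-|H_u|^2)^2+\tfrac{g_2^2}{2}|H_d^\dagger H_u|^2+\Delta_t|H_u|^4\\
&+\left(\lambda A_\lambda SH_uH_d-\tfrac13\kappa A_\kappa S^3+{\rm h.c.}\right).
\end{aligned}\tag{2.1}
$$

The coupling $\Delta_t>0$ represents the leading top–stop correction. It raises the squared mass of the SM-like state by $\Delta m^2=2\Delta_tv_u^4/v^2$, where $v=246$ GeV.

The electroweak (EW) vacuum has $H_d^0=v_d/\sqrt2$, $H_u^0=e^{i\theta}v_u/\sqrt2$ and $S=e^{i\varphi}v_S/\sqrt2$. With $\phi'_\lambda=\phi_\lambda+\theta+\varphi$ and $\phi'_\kappa=\phi_\kappa+3\varphi$, one defines

$$
{\cal R}+i{\cal I}=|\lambda\kappa|e^{i(\phi'_\lambda-\phi'_\kappa)},\quad
R_\lambda=\tfrac{|\lambda A_\lambda|}{\sqrt2}\cos(\phi'_\lambda+\phi_{A_\lambda}),\quad
R_\kappa=\tfrac{|\kappa A_\kappa|}{\sqrt2}\cos(\phi'_\kappa+\phi_{A_\kappa}).
$$

We use the following constants, all of mass dimension four:

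$$
\begin{gathered}
z\equiv a+iJ=\tfrac14({\cal R}+i{\cal I})v_dv_uv_S^2,\quad
b=\tfrac12R_\lambda v_dv_uv_S,\quad c=\tfrac16R_\kappa v_S^3,\quad K=\tfrac14|\kappa|^2v_S^4,\\
n=\tfrac14|\lambda|^2v_S^2v_d^2,\quad n_u=\tfrac14|\lambda|^2v_S^2v_u^2,\quad
\ell=\tfrac14|\lambda|^2v_d^2v_u^2,\quad L=\tfrac18\Delta m^2v^2,\\
j=a+b-\ell,\quad B=j-n,\quad G=n+n_u-j-a .
\end{gathered}\tag{2.2}
$$

Here $J$ measures CP violation, and $j=(M_{H^\pm}^2-M_W^2)v_d^2v_u^2/2v^2$. The combination $4(G-\ell)/(vv_S)$ is the mass-matrix entry that mixes the SM-like state with the CP-even singlet. We assume throughout that

$$
0<n\le\tfrac34\,j,\qquad\text{that is,}\qquad (M_{H^\pm}^2-M_W^2)\sin^2\beta\ge\tfrac43|\mu|^2>0,\tag{2.3}
$$

where $|\mu|=|\lambda|v_S/\sqrt2$.

We normalize the fields to their VEVs:

$$
U=\frac{\sqrt2e^{-i\theta}}{v_u}H_u,\qquad
D=\frac{\sqrt2}{v_d}\begin{pmatrix}-H_d^{-*}\\ H_d^{0*}\end{pmatrix},\qquad
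\sigma=\frac{\sqrt2e^{-i\varphi}}{v_S}S=\rho\,e^{i\psi/3}.
$$

We also write $X=|D|^2$, $Y=|U|^2$, $p=D^\dagger U$, and

$$
x=\rho-1,\qquad r=\rho^2-1,\qquad y=Y-1,\qquad q=x^2(2\rho+1)\ge0 .
$$

The two CP-odd tadpole conditions fix the imaginary parts of the trilinear couplings. The phase-dependent part of $V$ is then

$$
-2\,{\rm Re}\left[z\bar\sigma^2p+(b-iJ)\sigma p+(c+iJ)\sigma^3\right].\tag{2.4}
$$

### 2.2 Doublet–singlet mixing with ${\cal I}\ne0$

The quantity

$$
\Sigma=\tfrac{\bar g^2}{32}\left[v_d^2(X-1)-v_u^2y\right]^2+\tfrac{g_2^2}{8}v_d^2v_u^2\,(XY-|p|^2)+\ell\,|p-\bar\sigma|^2
$$

is non-negative, and it vanishes together with its gradient at the EW vacuum. Separating it from $V$ gives the identity

$$
\begin{aligned}
V-V_{\rm EW}={}&\Sigma+fX+f_uY-2\,{\rm Re}(Mp)+Ly^2\\
&-Gr+Kr^2-cq+2\rho^3\left[c(1-\cos\psi)+J\sin\psi\right],
\end{aligned}\tag{2.5}
$$

where $f=j+nr=B+n\rho^2>0$, $f_u=j+n_ur$ and $M=z\bar\sigma^2+(j-z)\sigma$. To check it, note that the cubic and quartic terms agree with Eqs. (2.1) and (2.4). Both sides also vanish and are stationary at the vacuum, which fixes the constant and the coefficients of $X$, $Y$ and $\rho^2$.

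Completing the square in $D$, we have

$$
fX+f_uY-2\,{\rm Re}(Mp)=f\left|D-\frac MfU\right|^2+\Gamma Y,\qquad \Gamma=f_u-\frac{|M|^2}{f}.\tag{2.6}
$$

Here $|M|=\rho\,|j+z\bar\zeta|$ with $\zeta=\rho e^{i\psi}-1$. We need two expressions for $\Gamma$, and for them we define

$$a_1=a-|z|^2/j,\qquad a_2=a-|z|^2/n.$$

The first expression is exact. We use

$$
\begin{gathered}
|j+z\bar\zeta|^2=|j+zx|^2-2j\rho\left[a_1(1-\cos\psi)-J\sin\psi\right],\\
\rho(j+zx)-f=x\left[B+(z-n)\rho\right],
\end{gathered}
$$

and obtain

$$
\begin{gathered}
\Gamma=Gr+\chi(\rho)x^2+\frac{2j\rho^3}{f}\left[a_1(1-\cos\psi)-J\sin\psi\right],\\
\chi(\rho)=j-a-\frac{|B+(z-n)\rho|^2}{f}.
\end{gathered}\tag{2.7}
$$

The second is suited to large $\rho$. The Cauchy–Schwarz inequality, applied to $j+z\bar\zeta=B+(n+z\bar\zeta)$, gives $|M|^2/f\le B\rho^2+|n+z\bar\zeta|^2/n$. Since $2\,{\rm Re}\,\zeta=r-|\zeta|^2$ and $|\zeta|^2=x^2+2\rho(1-\cos\psi)$, we find

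$$
\Gamma\ge Gr+a_2x^2+2\rho\left[a_2(1-\cos\psi)-J\sin\psi\right].\tag{2.8}
$$

### 2.3 Vacuum condition

Choose any $\rho_*\ge1$. We use Eq. (2.7) in region 1, $\rho\le\rho_*$, and Eq. (2.8) in region 2, $\rho\ge\rho_*$.

In region 1 we have $f\ge B$, and $|B+(z-n)\rho|$ is convex in $\rho$, so it is largest at an endpoint. The coefficient of $x^2$ in region $i$ is therefore at least $\chi_i$, where

$$
\chi_1=n-a-\max\left\{0,\;2(a-n)\rho_*+\frac{|z-n|^2\rho_*^2}{B}\right\},\qquad \chi_2=a_2 .\tag{2.9}
$$

Because $Y\ge0$, dropping the non-negative terms in Eqs. (2.5) and (2.6) leaves

$$
\begin{gathered}
V-V_{\rm EW}\ge Ly^2+Gry+Kr^2-cq+\chi_ix^2Y+\rho^3\Phi_i,\\
\Phi_i=2(c+a_iY_i)(1-\cos\psi)-2J(Y_i-1)\sin\psi,
\end{gathered}\tag{2.10}
$$

with $Y_1=jY/f$ and $Y_2=Y/\rho^2$.

Next we remove the singlet phase. Let $\omega_i=\max(0,-a_i)$, so that $\omega_1\le\omega_2$, and assume $c>\omega_2$. Put $d^2=2(1-\cos\psi)=(1-\cos\psi)^2+\sin^2\psi$. Then

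$$
\begin{aligned}
\Phi_i&\ge(c-\omega_i)d^2-2(Y_i-1)\left[\omega_i(1-\cos\psi)+J\sin\psi\right]\\
&\ge(c-\omega_i)d^2-2|Y_i-1|\sqrt{\omega_i^2+J^2}\;d
\;\ge\;-\frac{\omega_i^2+J^2}{c-\omega_i}(Y_i-1)^2 .
\end{aligned}
$$

Define $\nu_1=n/j$ and $\nu_2=1$.

- In region 1, $Y_1-1=(j/f)(y-\nu_1r)$. For $\rho\le1$, the weighted arithmetic–geometric mean inequality and Eq. (2.3) give $f/j=1-\nu_1+\nu_1\rho^2\ge\rho^{2\nu_1}\ge\rho^{3/2}$. For $\rho\ge1$ we have $f\ge j$. Thus $\rho^3j^2/f^2\le\rho_*^3$.
- In region 2, $\rho^3(Y_2-1)^2=(y-r)^2/\rho\le(y-r)^2/\rho_*$.

It follows that $\rho^3\Phi_i\ge-\Theta_i(y-\nu_ir)^2$, with

$$
\Theta_1=\rho_*^3\,\frac{\omega_1^2+J^2}{c-\omega_1},\qquad
\Theta_2=\frac1{\rho_*}\,\frac{\omega_2^2+J^2}{c-\omega_2}.\tag{2.11}
$$

Finally, we set

$$
L_i=L-\Theta_i,\qquad G_i=G+2\nu_i\Theta_i,\qquad K_i=K-\nu_i^2\Theta_i .\tag{2.12}
$$

The right-hand side of Eq. (2.10) is now at least

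$$L_iy^2+(G_ir+\chi_ix^2)\,y+K_ir^2-cq+\chi_ix^2 .$$

If $L_i>0$, we minimize over $y$ and insert $r=2x+x^2$ and $q=3x^2+2x^3$. For every field configuration in region $i$, this gives

$$
\boxed{\;V-V_{\rm EW}\ge W_i(x)=w_2^{(i)}x^2+w_3^{(i)}x^3+w_4^{(i)}x^4\;}\tag{2.13}
$$

with

$$
\begin{aligned}
w_2^{(i)}&=4K_i-3c+\chi_i-G_i^2/L_i,\\
w_3^{(i)}&=4K_i-2c-G_i(G_i+\chi_i)/L_i,\\
w_4^{(i)}&=K_i-(G_i+\chi_i)^2/4L_i .
\end{aligned}\tag{2.14}
$$

The derivation remains valid if $\Theta_i$ is raised, if $\chi_i$ or $L$ is lowered, or if $c$ is raised in the term $-cq$, provided $L_i$ stays positive. One evaluation can therefore cover a whole range of parameters.

## 3 Higgs sector at the semiclassical level

The decay rate per unit volume is proportional to $e^{-S_B}$, where $S_B$ is the least action of a bounce [13]. For a Euclidean configuration approaching the EW vacuum at infinity, let $T$ be the scalar kinetic integral and ${\cal V}=\int d^4x\,(V-V_{\rm EW})$. Stationarity under dilatations gives $T=-2{\cal V}$, so a bounce has action $T^2/(-4{\cal V})$. Gauge fields can only add their non-negative, scale-invariant action. We accordingly take

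$$
S_B=\inf_{{\cal V}<0}\frac{T^2}{-4{\cal V}} .\tag{3.1}
$$

For a quartic potential that is bounded below, with a local minimum that is not global, the infimum is attained by a solution of the field equations [14]. Only the upper bound below uses this fact. Following Ref. [9], we call the vacuum long-lived if $S_B>440$ and short-lived if $S_B<390$.

Let $\hat S(\xi)$ be the quantity (3.1) for one canonical real field with potential $u^2-u^3+\xi u^4$ [8]. Now take kinetic term $\frac12Z(\partial u)^2$ and potential $w_2u^2-w_3u^3+w_4u^4$. The rescaling $u\to(w_2/w_3)u$ shows that the action is $Z^2(w_2/w_3^2)\,\hat S(w_2w_4/w_3^2)$.

**Lower bound.** Write $w_k=w_k^{(1)}$ and $x_*=\rho_*-1$. Assume Eq. (2.3) and, for some $\rho_*\ge1$,

$$
\begin{gathered}
c>\omega_2,\qquad L_1,L_2>0,\qquad w_2,w_3>0,\qquad w_4,\,w_3^{(2)},\,w_4^{(2)}\ge0,\\
w_2^{(2)}+w_3^{(2)}x_*+w_4^{(2)}x_*^2\ge0 .
\end{gathered}\tag{3.2}
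$$

Equation (2.13) then gives $V\ge V_{\rm EW}$ for all $\rho\ge1$. With $u=\max(0,1-\rho)$, we therefore have everywhere

$$
V-V_{\rm EW}\ge w_2u^2-w_3u^3+w_4u^4 .
$$

In particular, there is no tachyon. If $w_3^2\le4w_2w_4$, the right-hand side is non-negative and the EW vacuum is a global minimum.

Otherwise, we keep only the kinetic term of the singlet modulus:

$$T\ge\int|\partial S|^2\ge\tfrac12v_S^2\int(\partial u)^2 .$$

This also holds in the presence of gauge fields. Passing from the ten fields to $u$ thus cannot increase $T$ and cannot decrease $-{\cal V}$. With Eq. (A.2) we obtain

$$
\boxed{\;S_B\;\ge\;v_S^4\,\frac{w_2}{w_3^2}\,\hat S\!\left(\frac{w_2w_4}{w_3^2}\right)\;\ge\;\frac{320\pi^2}{81}\,\frac{v_S^4\,w_2}{w_3^2-4w_2w_4}\;}\tag{3.3}
$$

No assumption has been made about the tunnelling path, the symmetry of the bounce, or the location of the deeper vacua.

**Upper bound.** Hold $U$ at its vacuum value and take $\sigma=1+x$ real, with $D=\sigma U$. Equation (2.5) becomes

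$$
V-V_{\rm EW}=\bar Kr^2-\bar c\,q,\qquad \bar K=K+n+\tfrac{\bar g^2}{32}v_d^4,\qquad \bar c=c+a .\tag{3.4}
$$

The kinetic coefficient along this line is $Z=v_S^2+v_d^2$. At $\sigma=0$ the energy is $\bar K-\bar c$, so the EW vacuum is not the global minimum when $\bar c>\bar K$.

For $\bar K<\bar c<4\bar K/3$, put $\bar w_2=4\bar K-3\bar c$ and $\bar w_3=4\bar K-2\bar c$. Restricting the infimum (3.1) to this line and using Eq. (A.3), we find

$$
S_B\le(v_S^2+v_d^2)^2\,\frac{\bar w_2}{\bar w_3^2}\,\hat S\!\left(\frac{\bar w_2\bar K}{\bar w_3^2}\right)
\le\frac{128\pi^2}{27}\,\frac{(v_S^2+v_d^2)^2\,\bar w_2}{\bar w_3^2-\frac{400}{63}\bar w_2\bar K}.\tag{3.5}
$$

The last step requires its denominator to be positive.

**Asymptotic exactness.** Scale $\lambda$ and $\kappa$ by $\epsilon$, and $v_S$ by $1/\epsilon$. Keep fixed $\tan\beta$, $\Delta_t$, the CP phase, $R_\lambda v_S$ and

$$t=3c/K=2R_\kappa/(|\kappa|^2v_S),$$

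with $3<t<4$ and with Eq. (2.3) satisfied.

Then $K$ and $c$ grow as $\epsilon^{-2}$, while $z$, $n$, $j$, $G$, $\chi_i$ and $L$ have finite limits and $\Theta_i=O(\epsilon^2)$. The coefficients of $W_1$, $W_2$ and Eq. (3.4) all equal $K\,(4-t,\;4-2t/3,\;1)$ up to relative terms of order $\epsilon^2$. Hence Eq. (3.2) holds for small $\epsilon$. Since $\hat S$ is locally Lipschitz (see the Appendix), the two bounds meet:

$$
S_B=\frac{4\xi\,\hat S(\xi)}{|\kappa|^2}\left[1+O(\epsilon^2)\right],\qquad \xi=\frac{9(4-t)}{4(6-t)^2}.\tag{3.6}
$$

The leading term is the action of the familiar pure-singlet potential. Equation (3.6) shows that in this limit no doublet, charged or CP-odd direction lowers it, whatever the phase.

The same limit can be written with the singlet masses $M_s^2=2|\kappa|^2v_S^2-R_\kappa v_S$ and $M_p^2=3R_\kappa v_S$. The vacuum is false for $M_p>3M_s$, and Eq. (3.3) becomes

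$$
S_B\ge\frac{640\pi^2\,v_S^2M_s^2}{M_p^2\,(M_p^2-9M_s^2)}\left[1+O(\epsilon^2)\right].\tag{3.7}
$$

## 4 Analysis of scenarios

In this section we take $\rho_*=3/2$ and quote the dimension-four constants in units of $K$. Note that $v_S^4/K=4/|\kappa|^2$.

### 4.1 The LEP-compatible scenario

We use the second scenario of Ref. [3], with $\phi'_\lambda=0$, $R_\lambda>0$, $R_\kappa>0$ and

$$
\tan\beta=10,\quad v_S=600\ {\rm GeV},\quad|\lambda|=0.3,\quad|\kappa|=0.15,\quad|A_\lambda|=1200\ {\rm GeV}.
$$

We take $\Delta m^2=7500\ {\rm GeV}^2$, which puts the SM-like diagonal mass entry at $(125\ {\rm GeV})^2$. The constants are

$$
\begin{gathered}
n=0.006657,\quad n+n_u=0.67240,\quad|z|=0.033287,\quad\ell=0.001108,\\
|b-iJ|=0.62767,\quad L=0.07782,\quad|c+iJ|=|A_\kappa|/(190.92\ {\rm GeV}).
\end{gathered}
$$

We evaluate $\Theta_i$ at $c=0.96$ and the remaining $c$ dependence at $|A_\kappa|=A_{\max}$. By the remark after Eq. (2.14), each column of the table then covers the whole interval $184\ {\rm GeV}\le|A_\kappa|\le A_{\max}$.

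| $\phi'_\kappa$ | $0^\circ$ | $90^\circ$ | $180^\circ$ |
|---|---|---|---|
| $j$ | 0.6598 | 0.6257 | 0.5933 |
| $G$ | −0.0207 | 0.0467 | 0.1124 |
| $\chi_1,\ \Theta_1$ | −0.1090, 0 | 0.0067, 0.0039 | 0.0399, 0.0045 |
| $\chi_2,\ \Theta_2$ | −0.1331, 0.0143 | −0.1664, 0.0242 | −0.1997, 0.0350 |
| $A_{\max}$ (GeV) | **240** | **246** | **240** |
| $w^{(1)}_{2,3,4}$ | 0.114, 1.451, 0.946 | 0.113, 1.390, 0.990 | 0.096, 1.252, 0.921 |
| $w^{(2)}_{2,3,4}$ | 0.037, 1.444, 0.924 | −0.296, 1.454, 0.952 | −0.887, 1.420, 0.963 |
| Lower bound (3.3) | 470 | 520 | 540 |
| Not global above (GeV), by (3.4) | 186 | 193 | 199 |
| $S_B<390$ at (GeV), by (3.5) | **246** | **252** | **259** |

Conditions (3.2) hold in all three columns.

Reference [3] found numerically that the global minimum condition fails above 185 GeV for $\phi'_\kappa=0^\circ$ and above 192 GeV for $90^\circ$. Our values of 186 and 193 GeV agree with these, although Eq. (2.1) treats the loops more simply. That reference also found a tachyon above about 250 GeV.

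Most of the interval between the two boundaries is thus a long-lived false vacuum. The true limit on $|A_\kappa|$ is fixed to within 6 GeV for $0^\circ$ and $90^\circ$, and to within 19 GeV for $180^\circ$.

### 4.2 A heavy-singlet scenario with arbitrary phase

Consider the region

$$
\begin{gathered}
0<|\lambda|\le|\kappa|\le0.2,\qquad\tan\beta\ge10,\qquad v_S\ge10\,v,\qquad\Delta m^2\ge7500\ {\rm GeV}^2,\\
0.9\le\frac{(M_{H^\pm}^2-M_W^2)\sin^22\beta}{4|\mu|^2}\le1.1,\qquad0.9\le\frac cK\le1.26,
\end{gathered}\tag{4.1}
$$

with any value of $\phi'_\lambda-\phi'_\kappa$. The ratio containing $M_{H^\pm}$ equals $j/(n+n_u)$. Setting $\eta=v^2/v_S^2\le0.01$, we obtain from Eq. (2.2)

$$
\begin{gathered}
|z|\le0.0991\,\eta,\quad|G|\le0.1991\,\eta,\quad\nu_1\le0.0111,\quad L\ge1.549\,\eta^2,\\
|z|^2/j+|z|\le0.11\,\eta,\quad|z|^2/n+|z|\le1.09\,\eta,\quad|z-n|^2/B\le0.0134\,\eta .
\end{gathered}
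$$

We may therefore use

$$
\chi_1=-0.43\,\eta,\quad\chi_2=-1.09\,\eta,\quad\Theta_1=0.046\,\eta^2,\quad\Theta_2=0.891\,\eta^2,\quad L=1.549\,\eta^2 .
$$

These give $|G_1|\le0.2\,\eta$ and $|G_2|\le0.217\,\eta$. At $c=1.26$, Eq. (2.14) yields

$$
\begin{gathered}
w_2\ge0.188,\qquad1.39\le w_3\le1.511,\qquad w_4\ge0.933,\\
w_2^{(2)}\ge0.13,\qquad w_3^{(2)}\ge1.04,\qquad w_4^{(2)}\ge0.35 .
\end{gathered}
$$

Conditions (3.2) hold. Throughout the region (4.1), the vacuum is either a global minimum or has

$$
S_B\ge\frac{18}{|\kappa|^2}\ge450 .\tag{4.2}
$$

For $|\kappa|\ge0.01$ we have $\bar K\le1.0002$ and $\bar c\ge c-0.001$. Every such point with $c/K>1.002$ therefore fails the global minimum condition and is nevertheless long-lived. This covers more than three quarters of the interval $1<c/K<4/3$, whose upper end is where the singlet mass $M_s^2$ vanishes.

## 5 Conclusions

We have bounded the bounce action of the CP-violating NMSSM Higgs potential from both sides in closed form. The inequalities (3.2) and (3.3) can replace the global minimum condition of Ref. [3] at the points where they hold. They need neither a search for minima nor the solution of a field equation. They also imply the absence of tachyons and give a sufficient condition for absolute stability. The bounds become exact at small singlet couplings, and they enlarge the allowed region for maximal CP violation as well as for real parameters.

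We close with three comments on the scope of the result.

1. The criterion is sufficient but not necessary. It gives no information when Eq. (2.3) or Eq. (3.2) fails. This happens for a very light singlet pseudoscalar, $c\le\omega_2$, and near the Peccei–Quinn limit when the singlet owes its stability to the doublets. The identity (2.5) remains valid there.

2. The proofs concern the potential (2.1). Radiative corrections enter only through $\Delta_t$ and the values of the other couplings. We have not treated the full field dependence of the one-loop potential used in Ref. [3], and we have not improved the calculation of the Higgs masses.

3. We have considered zero-temperature decay in the Higgs directions. Sfermion directions, thermal transitions, and collider and dipole-moment limits must be checked separately.

## A Appendix

We use the sharp Gagliardo–Nirenberg inequality of Del Pino and Dolbeault [15]. In four dimensions, with their exponent equal to $3/2$, it states that for $u\ge0$

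$$
\left(\int u^3\right)^{3/2}\le C\int(\partial u)^2\int u^{5/2},
$$

with equality for $u_0=(1+R^2)^{-2}$, where $R$ is the Euclidean radius. Direct integration gives

$$
\int(\partial u_0)^2=\frac{8\pi^2}{15},\qquad\int u_0^k=\frac{\pi^2}{(2k-1)(2k-2)},
$$

so that $C^2=81/(1280\pi^2)$. Combining this with $(\int u^{5/2})^2\le\int u^2\int u^3$, and writing $T=\frac12\int(\partial u)^2$, we get $\int u^3\le2CT\,(\int u^2)^{1/2}$. Hence

$$
\int(u^3-u^2)\le C^2T^2 .\tag{A.1}
$$

The same inequality holds for $u$ of either sign, on replacing $u$ by $|u|$. For $0\le\xi<1/4$ we also have

$$
u^2-u^3+\xi u^4=4\xi\,u^2(1-u/2)^2+(1-4\xi)(u^2-u^3).
$$

Thus $-{\cal V}\le(1-4\xi)\,C^2T^2$, and

$$
\hat S(\xi)\ge\frac{320\pi^2}{81\,(1-4\xi)} .\tag{A.2}
$$

The constant is $38.99$. The general bound of Ref. [11] gives $24$ in its place, and the numerical value of $\hat S(0)$ is $45.4$ [8].

For an upper bound we take $u=Au_0$. Then $T=4\pi^2A^2/15$ and $-{\cal V}=\pi^2(-A^2/6+A^3/20-\xi A^4/42)$. The choice $A=20/3$ gives

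$$
\hat S(\xi)\le\frac{128\pi^2}{27\,(1-400\xi/63)},\qquad0\le\xi<\frac{63}{400}.\tag{A.3}
$$

Finally, $1/\hat S(\xi)=\sup_u(-4{\cal V}/T^2)$ is a supremum of affine functions of $\xi$, so it is convex. On $0<\xi<1/4$ it is finite by Eq. (A.2), and it is positive because the potential takes negative values. Therefore $\hat S$ is locally Lipschitz on that interval.
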